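\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathcal{P}}

\title{Perfect powers in large gaps between primes:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ford, Heath-Brown and Konyagin that,
for each $k$, infinitely many $k$-th powers $n$ are at distance
\[
\gg_k \frac{\log n\log_2 n\log_4 n}{(\log_3 n)^2}
\]
from the nearest prime. The proof is effective, treats odd and even $k$ alike,
and quotes only the elementary estimates of Chebyshev and Mertens.
\end{abstract}

\section{Introduction}

Refining a construction of Erd\H{o}s \cite{Er}, Rankin \cite{Ra} showed in 1938
that the longest gap $G(x)$ between consecutive primes up to $x$
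obeys\footnote{We write $\log_j$ for the $j$-fold iterate of the logarithm.}
\begin{equation}\label{rankin}
G(x)\gg F(\log x),\qquad\text{where}\quad
F(t)=\frac{t\log t\log_3 t}{(\log_2 t)^2}.
\end{equation}
This order of magnitude was first exceeded in 2014, by Ford, Green, Konyagin
and Tao \cite{FGKT} and by Maynard \cite{May}, and the five authors then gained
a factor $\log_3 x$ in \cite{FGKMT}. Freiberg \cite{Fr} surveys the history,
including the further improvements of 2026.

Ford, Heath-Brown and Konyagin \cite{FHK} showed that a gap of the size
\eqref{rankin} can be placed around a perfect power. In their terminology, $n$
is \emph{prime avoiding with constant $c$} if every integer within distance
\[
cF(\log n)=c\,\frac{\log n\log_2 n\log_4 n}{(\log_3 n)^2}
\]
of $n$ is composite. We give a new proof of their theorem, in the following
slightly more precise form.

\begin{thm}\label{mainthm}
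There is an effectively computable absolute constant $c_0>0$ such that, for
every integer $k\ge1$, infinitely many $k$-th powers are prime avoiding with
constant $c_0/k^2$.
\end{thm}

The Erd\H{o}s--Rankin method imposes congruences on $m$ which give $m^k+u$ a
small prime factor for most $|u|\le y$, and then assigns a new prime $p_u$ to
each remaining $u$. The difficulty is that $-u$ has to be a $k$-th power modulo
$p_u$. For even $k$, the proof in \cite{FHK} finds $p_u$ for most of these $u$
by means of the prime number theorem for progressions and Heath-Brown's large
sieve for quadratic characters. The other $u$ need a further sieve, which rests
on the prime ideal theorem of Lagarias and Odlyzko and on the theorems of
Heilbronn and Siegel about real zeros. The last of these makes the argument
ineffective. Maier and Rassias have since obtained stronger results, for powers
of primes \cite{MR1} and for gaps of the size found in \cite{FGKMT}
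(see \cite{MR2}), by combining this method with further tools. We do not
recover those results here.

Our observation is that $p_u$ need not be small. The cost of using a prime is
its logarithm, so allowing $p_u$ to be as large as $(5y)^k$ affects only the
constant in the theorem. In that range there is no need to know how power
residues are distributed: we simply take $p_u$ among the prime factors of the
numbers $n^k+u$ with $3y\le n\le4y$. A lower bound for their least common
multiple shows that there are enough such primes for \emph{every} $u$
(Lemma~\ref{supply}).

The tools themselves are known, and we prove them in the form needed. The bound
for the least common multiple is due to Hong, Luo, Qian and Wang
\cite[Lemma~3.1]{HLQW}, who extended work of Oon \cite{Oon}. We follow their
proof, with integer matrices in place of algebraic integers. The division of
the small primes into ranges and Lemma~\ref{smooth} go back to \cite{Er,Ra}.
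Random $k$-th power classes, and sums like $D(u)$ below, appear in
\cite[Section~6]{MR2}. We control $D(u)$ by a variance computation in the manner
of Tur\'an \cite{Tu}, so that no sieve theorem is required.

\section{Elementary estimates}

The integer $k\ge1$ is fixed, and $y$ is an integer which is sufficiently large
in terms of $k$. All implied constants are absolute, and $p,q$ are primes. We
shall use the estimates of Chebyshev and Mertens
\cite[Theorems 7, 425, 427]{HW}: for $t\ge3$,
\begin{equation}\label{CM}
\pi(t)\ll\frac{t}{\log t},\qquad
\sum_{p\le t}\frac{\log p}{p}=\log t+O(1),\qquad
\sum_{p\le t}\frac1p=\log_2t+O(1).
\end{equation}
Put
\[
w=(\log y)^2,\qquad z=y^{\log_3y/(8\log_2y)},\qquad \PP=\{p: w<p\le z\},
\]
and note that $w<z<z^2<y/w$.

\begin{lem}\label{smooth}
At most $y/w$ positive integers $n\le y$ have all their prime factors in $\PP$.
\end{lem}

\begin{proof}
Let $\eta=8\log_2y/\log y$, so that $y^\eta=(\log y)^8$ and $z^\eta=\log_2y$.
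By convexity, $p^\eta\le1+z^\eta\log p/\log z$ for $p\le z$, and so \eqref{CM}
gives $\sum_{p\in\PP}p^{\eta-1}\le3\log_2y$. Each $n$ being counted has
$(y/n)^{1-\eta}\ge1$. Since $(1-t)^{-1}\le e^{2t}$ for $0\le t\le\frac12$, the
number of such $n$ is at most
\[
y^{1-\eta}\prod_{p\in\PP}(1-p^{\eta-1})^{-1}\le y^{1-\eta}(\log y)^6=\frac yw.
\qedhere
\]
\end{proof}

Let $\rho_u(p)$ be the number of residues $n$ modulo $p$ with $p\mid n^k+u$, and
set
\[
D(u)=\sum_{p\in\PP}\frac{\rho_u(p)-1}{p}.
\]

\begin{lem}\label{variance}
We have $\sum_{|u|\le y}D(u)^2\ll k^2y/w$.
\end{lem}

\begin{proof}
As a function of $u$, the quantity $\rho_u(p)-1$ has period $p$ and absolute
value at most $k$. It sums to zero over a period, because each $n$ is counted
for exactly one class $u$ modulo $p$. If $p\ne q$, then by the Chinese remainder
theorem $(\rho_u(p)-1)(\rho_u(q)-1)$ sums to zero over any $pq$ consecutive
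values of $u$, so its sum over $|u|\le y$ is at most $k^2pq$. Expanding the
square, we get
\[
\sum_{|u|\le y}D(u)^2\le k^2(2y+1)\sum_{p>w}\frac1{p^2}+k^2z^2\ll\frac{k^2y}{w}.
\qedhere
\]
\end{proof}

\section{$k$-th power residues and least common multiples}

The next lemma takes the place of the character sums and prime ideals in
\cite{FHK}.

\begin{lem}\label{supply}
For every integer $u$ with $|u|\le y$, the congruence $n^k+u\equiv0\pmod p$ is
soluble for at least
\[
\frac{y\log2}{k\log(5y)}
\]
primes $p\le(5y)^k$.
\end{lem}

\begin{proof}
Write $f(t)=t^k+u$. Since $|u|\le y$, we have
\begin{equation}\label{size}
(2y)^k\le f(3y+j)\le(5y)^k\qquad(0\le j\le y).
\end{equation}
Let $L$ be the least common multiple of these $y+1$ values, and let $r$ be the
number of distinct primes dividing $L$. A prime power which divides $L$ divides
one of the values. Hence all $r$ primes are of the required kind, and
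$L\le(5y)^{kr}$. It therefore suffices to show that $L\ge2^y$.

Let $A$ be the companion matrix of $f$, a $k\times k$ integer matrix with
$\det(tI-A)=f(t)$, and put $B_j=(3y+j)I-A$ for $0\le j\le y$. As
$\det B_j=f(3y+j)$ divides $L$, Cramer's rule shows that $LB_j^{-1}$ has integer
entries. The matrices $B_j=B_0+jI$ commute and are invertible, so we may take
$t=B_0$ in the partial fraction expansion
\[
\frac{y!}{t(t+1)\cdots(t+y)}=\sum_{j=0}^y(-1)^j\binom yj\frac1{t+j}.
\]
On multiplying by $L$, we see that $y!\,L\,(B_0B_1\cdots B_y)^{-1}$ has integer
entries. Its determinant
\[
\frac{(y!\,L)^k}{f(3y)f(3y+1)\cdots f(4y)}
\]
is thus a positive integer. By \eqref{size} we conclude that
$L\ge(2y)^{y+1}/y!\ge2^y$.
\end{proof}

\section{Main argument}

With $w$, $z$ and $\PP$ as above, define
\[
N=\prod_{p\le y/w}p,\qquad R=\frac{y(\log_2y)^2}{(\log y)^2\log_3y}.
\]
Then $k^2y/w\le R$ for large $y$, while $R=o(y/\log y)$ as $y\to\infty$.

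\begin{lem}\label{main}
There is an integer $m>y$ with $\log m\ll kR\log y$ for which all the integers
in $[m^k-y,\,m^k+y]$ are composite.
\end{lem}

This implies Theorem~\ref{mainthm}. Indeed, for some absolute constant $C$ we
have
\[
\log(m^k)\le T:=Ck^2\,\frac{y(\log_2y)^2}{\log y\log_3y}.
\]
The function $F$ is eventually increasing, and $\log T\sim\log y$ as
$y\to\infty$. Hence
\[
F(\log(m^k))\le F(T)=(1+o(1))Ck^2y\le2Ck^2y,
\]
and $m^k$ is prime avoiding with constant $1/(2Ck^2)$. Since $m>y$, we obtain
infinitely many such powers by letting $y$ grow. Every estimate used, here and
below, is effective.

\begin{proof}[Proof of Lemma \ref{main}]
We first find a class $a$ modulo $N$ for which the set
\[
U=\{u\in\mathbb{Z}: |u|\le y,\ \gcd(a^k+u,N)=1\}
\]
is small. For $p\in\PP$, choose the residues of $a$ modulo $p$ independently and
uniformly at random. For the other primes dividing $N$, take
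$a\equiv0\pmod p$.

No element of $U$ is divisible by a prime in $[2,w]$ or in $(z,y/w]$. In
particular $0\notin U$. If $u\in U$ has a prime factor $q\notin\PP$, then
$q>y/w$, so $|u|/q<w$, and this forces $|u|=q$. By Lemma~\ref{smooth}, it
follows that $|u|$ is prime for all but at most $2y/w$ elements $u$ of $U$.

For any given $u$, the probability that $u\in U$ is at most
\[
\prod_{p\in\PP}\Big(1-\frac{\rho_u(p)}p\Big)
\le\exp\Big(-\sum_{p\in\PP}\frac1p-D(u)\Big).
\]
If $|D(u)|\le1$, this is $O(\log w/\log z)$ by \eqref{CM}. If $|D(u)|>1$, the
probability is trivially at most $D(u)^2$. Summing over those $u$ for which
$|u|$ is prime, and using \eqref{CM} and Lemma~\ref{variance}, we find that
\[
\mathbb{E}\,|U|\ll\frac yw+\frac{y}{\log y}\cdot\frac{\log w}{\log z}
+\frac{k^2y}{w}\ll R,
\]
the middle term being equal to $16R$. Fix a class $a$ for which $|U|\ll R$.

The number $N$ has at most $y/w\le R$ prime factors, and $R+|U|=o(y/\log y)$.
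For each $u\in U$, Lemma~\ref{supply} therefore provides more than $R+|U|$
primes. Taking the elements $u\in U$ in turn, we can thus choose distinct primes
$p_u\le(5y)^k$, none dividing $N$, and integers $n_u$ such that
$p_u\mid n_u^k+u$. The modulus
\[
M=N\prod_{u\in U}p_u
\]
is a product of $O(R)$ primes, each at most $(5y)^k$, so $\log M\ll kR\log y$.
By the Chinese remainder theorem there is an integer $m$ with
\[
m\equiv a\pmod N,\qquad m\equiv n_u\pmod{p_u}\quad(u\in U),\qquad
M+y<m\le2M+y.
\]
Then $m>y$ and $\log m\ll kR\log y$. If $|u|\le y$, the number $m^k+u$ has a
prime factor in common with $M$: one dividing $N$ if $u\notin U$, and $p_u$ if
$u\in U$. As $m^k+u\ge m-y>M$, it is composite.
\end{proof}

\noindent\textbf{Remark 1.} The constant $c_0/k^2$ can be improved to $c_1/k$,
with $c_1>0$ absolute. When $u\in U$ and $|u|$ is a prime exceeding $y/w$,
impose $m\equiv0\pmod{|u|}$ instead of appealing to Lemma~\ref{supply}. At most
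$2y/w$ elements of $U$ remain, and for these we choose $p_u$ as before, avoiding
the $O(R)$ primes already in use. Then $\log M\ll(R+ky/w)\log y\ll R\log y$,
which saves a factor $k$.

\medskip
\noindent\textbf{Remark 2.} The proof also shows that any nonconstant monic
$g\in\mathbb{Z}[t]$ takes infinitely many values which are prime avoiding with
some fixed positive constant. A bounded shift reduces to the case $g(0)=0$. One
then replaces $t^k$ by $g(t)$ throughout, with $k=\deg g$. The inequalities
\eqref{size} and $m\le g(m)\le2m^k$ hold once $y$ is large in terms of $g$, and
nothing else changes.

\end{document}
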